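\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}
\title{Largest spin current of an interacting quantum spin field effect transistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest spin current that a rotating magnetic field can pump
out of a non-magnetic nanostructure. For $N$ channels it is
$(N\omega/2\pi)\sin^2\vartheta$, where $\vartheta$ is the tilt of the field in
the rotating frame. This holds for {\it any} electron-electron interaction in
the structure, at any frequency and temperature. The limit extends to
fluctuations: the generating function for upward fluctuations of the pumped
spin never exceeds that of free electrons with flip probability
$\sin^2\vartheta$. A multilevel spin field effect transistor (SFET) approaches
both limits as closely as desired, with a rectangular gate characteristic. We
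also solve exactly, at all frequencies, an SFET based on the two-channel Kondo
effect. Its single spin pumps two quanta per cycle in the limit of a weak
field, where every noninteracting device pumps none.
\end{abstract}

\maketitle

A rotating magnetic field can drive a spin current out of a conductor that
contains no magnetic material. Wang, Wang and Guo\cite{wwg} turned this effect
into a spin field effect transistor (SFET). They solved a single
noninteracting level at all frequencies $\omega$, and found that a gate
switches the current from nearly zero to a peak of one flipped spin per cycle.
The peak requires the field amplitude to match the level width, and both to
exceed $\omega$ and the temperature. Coulomb repulsion was later included
through approximate Green's functions\cite{zhang}, rate equations\cite{dong}
and, in the adiabatic limit, the numerical renormalization
group\cite{hattori}. Kondo correlations were found to enhance the
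current\cite{zhang,hoffman}. Quantized pumping has also been predicted in
topological systems, but with a precessing magnet\cite{qi,becerra}. Less is
known about general limits. Avron {\it et al.}\cite{avron} bounded from below
the power that any stationary source dissipates in a channel at zero
temperature. Since each spin flip absorbs an energy $\hbar\omega$, their bound
allows at most one flip per channel and cycle. Finer statements, such as the
angular dependence of spin pumping\cite{tserkovnyak} and bounds on counting
statistics\cite{levitov,brandner}, rest on single-particle scattering theory.
To our knowledge, the best possible performance of an interacting SFET has not
been found, and no interacting SFET has been solved exactly beyond the
adiabatic limit.

In this paper we address both problems. We prove a limit on the spin current
that holds for all interactions, fields, frequencies and temperatures
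[Eq.~(\ref{bound})], and a stronger limit on its counting statistics
[Eq.~(\ref{fcs})]. An explicit multilevel transistor shows that neither can be
improved. Interactions therefore cannot raise the highest current, but they
can make it much easier to reach. We show this with a Kondo transistor whose
current is obtained in closed form [Eqs.~(\ref{ik}) and (\ref{tk})]. It pumps
twice the peak current of Ref.~\onlinecite{wwg}, and the field amplitude need
not be matched to anything.

We take a scattering region with finitely many orbitals $d_{j\sigma}$, attached
to $N$ spin-degenerate channels $\alpha$, counted over all leads. With
$\hbar=k_B=v_F=1$ and $\sigma=\pm1$, the Hamiltonian is
\begin{align}
H(t)&=\sum_{k\alpha\sigma}k\,C^\dagger_{k\alpha\sigma}C_{k\alpha\sigma}
+H_d+2{\bf B}(t)\cdot{\bf S}+H_T ,\label{ham}\\
H_T&=\sum_{j\alpha\sigma}t_{j\alpha}\,d^\dagger_{j\sigma}
\int_{-a}^{a}\frac{dx}{2a}\,\psi_{\alpha\sigma}(x)+{\rm h.c.}\nonumber
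\end{align}
Here $\psi_{\alpha\sigma}(x)$ is the chiral field with modes
$C_{k\alpha\sigma}$, and ${\bf S}$ is the total spin of the scatterer. The term
$H_d$ contains the levels, the gate voltage $V_g$ and all interactions. It is
arbitrary, except that it is non-magnetic, $[H_d,{\bf S}]=0$. The dimension of
the scatterer's Fock space is denoted by ${\cal D}$. As in
Ref.~\onlinecite{wwg}, the field is
${\bf B}=(\gamma\cos\omega t,\gamma\sin\omega t,B_0\cos\theta)$ with
$\gamma=B_0\sin\theta$, and the wideband limit $a\to0$ is taken at the end. We
assume $\gamma,\omega>0$. At $t=0$ the leads are in equilibrium at temperature
$T=1/\beta$ and zero chemical potential, with Fermi function $f$. The scatterer
is in any state, uncorrelated with the leads. The spin current $I_s$ is the
long-time average of $d\langle S_z^{\rm tot}\rangle/dt$, so it counts spin
flips per unit time in all leads together. If this average does not converge,
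the bounds below apply to each of its limit points.

In the frame rotating with the field, the Hamiltonian is
$H(0)-\omega S_z^{\rm tot}$ and is static. The scatterer then feels the field
\begin{equation}
{\bf b}=b\,{\bf n}=(2\gamma,\,0,\,2B_0\cos\theta-\omega),
\end{equation}
whose polar angle $\vartheta$ obeys $b\sin\vartheta=2\gamma$. We close the
channels into antiperiodic rings of length $L$, with $\omega L/4\pi$ an
integer. The rotating-frame energy $\xi=k-\sigma\omega/2$ then runs over the
same values for both spins. We label the modes by $\xi$, call them
$c_{\xi\alpha\sigma}$, and define the normal-ordered operators
\begin{equation}
K=\sum_{\xi\alpha}\xi\,c^\dagger_{\xi\alpha}c_{\xi\alpha},\qquad
{\bf J}=\frac12\sum_{\xi\alpha}c^\dagger_{\xi\alpha}\bm{\sigma}\,c_{\xi\alpha}.
\end{equation}
The components of ${\bf J}$ obey the spin algebra and commute with $K$. Up to
constants, $J_z$ is the physical spin of the leads, and the rotating-frame
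Hamiltonian is
\begin{equation}
{\cal H}=K+V,\qquad V=H_d+{\bf b}\cdot{\bf S}+H_T .
\end{equation}
The norm of $V$ is bounded independently of $L$. The initial state of the leads
is proportional to $e^{-\beta(K+\omega J_z)}$, which gives
\begin{equation}
\langle{\bf J}\rangle_0=-\tfrac12I_0L\,\hat{\bf z},\qquad
I_0\equiv N\omega/2\pi .
\label{j0}
\end{equation}
In terms of the $c_{\xi\alpha\sigma}$, the integrand in $H_T$ acquires a factor
$e^{i\sigma\omega x/2}$. Replacing this factor by 1 changes the form factor,
and hence $H_T$, by $O(\omega\sqrt a)$ in norm. It also makes $H_T$ invariant
under the rotations generated by ${\bf J}+{\bf S}$. Writing
$J_n={\bf n}\cdot{\bf J}$ and $S_n={\bf n}\cdot{\bf S}$, we therefore have
\begin{equation}
\|[{\cal H},J_n+S_n]\|=O(\omega\sqrt a),
\label{cons}
\end{equation}
uniformly in $L$.

{\bf Average current.} The idea is that the scatterer can turn the vector
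$\langle{\bf J}\rangle$ about ${\bf n}$, but cannot lengthen it. To apply this
to infinite leads, fix a time $\tau$, and let $\ell$ be the smallest multiple
of $4\pi/\omega$ that exceeds $\tau+2a$. Take $L=M\ell$ and attach $M$
identical copies of the scatterer at spacing $\ell$. In the interaction
picture, each copy couples up to time $\tau$ only to the fields in an interval
of length $\tau+2a$. These intervals are disjoint, so each copy pumps exactly
as it would alone. For $M\to\infty$ at fixed $\tau$, it pumps as it would into
infinite leads, because the lead correlation functions converge and the Dyson
series in $V$ converges uniformly in $L$.

For any unit vector ${\bf e}$, the operator $K-\omega{\bf e}\cdot{\bf J}$ is
unitarily equivalent to $K+\omega J_z$. The Gibbs variational principle says
that the free energy of any lead state with respect to the first operator is at
least that of the initial state with respect to the second. This is the
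passivity of thermal states\cite{pusz}. The total entropy is conserved and is
subadditive, so the entropy of the leads falls by at most $M\ln{\cal D}$. Thus
\begin{equation}
\langle K-\omega{\bf e}\cdot{\bf J}\rangle_\tau\ge
\langle K+\omega J_z\rangle_0-MT\ln{\cal D}.
\end{equation}
At $T=0$ this is the variational principle for the ground state. Conservation
of ${\cal H}$ gives $\langle K\rangle_\tau-\langle K\rangle_0\le2M\|V\|$.
Choosing ${\bf e}$ along $\langle{\bf J}\rangle_\tau$, we obtain
\begin{equation}
|\langle{\bf J}\rangle_\tau|\le|\langle{\bf J}\rangle_0|
+\frac M\omega\left(2\|V\|+T\ln{\cal D}\right).
\end{equation}
Now put ${\bf j}=(\langle{\bf J}\rangle_\tau-\langle{\bf J}\rangle_0)/L$. The
last inequality, with Eqs.~(\ref{j0}) and (\ref{cons}), gives
\begin{align}
|{\bf j}-\tfrac12I_0\hat{\bf z}|&\le\tfrac12I_0+O(1/\tau),\label{ball}\\
|{\bf n}\cdot{\bf j}|&\le O(1/\tau)+O(\omega\sqrt a),\label{plane}
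\end{align}
with error terms independent of $M$. Up to $O(1/\tau)$, $j_z$ is the current of
one copy averaged over the time $\tau$. We let $M\to\infty$, then
$\tau\to\infty$, then $a\to0$. Equation (\ref{ball}) becomes
$|{\bf j}|^2\le I_0j_z$. Equation (\ref{plane}) makes ${\bf j}$ perpendicular
to ${\bf n}$, so that $j_z\le|{\bf j}|\sin\vartheta$. Hence
$j_z^2\le I_0j_z\sin^2\vartheta$, or
\begin{equation}
0\le I_s\le\frac{N\omega}{2\pi}\,
\frac{4\gamma^2}{4\gamma^2+(2B_0\cos\theta-\omega)^2}.
\label{bound}
\end{equation}

This result has three consequences. First, a single level couples to only one
linear combination of the leads, so $N=1$. No Coulomb repulsion can lift that
device above one flip per cycle, and the Kondo enhancement must stop at
Eq.~(\ref{bound}). Second, for $\omega\to0$ the limit is $I_0\sin^2\theta$. At
finite frequency it is a Lorentzian centered on the bare spin resonance, and no
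interaction can move current outside this envelope. Third, Eq.~(\ref{ball}) did
not use spin isotropy. The weaker limit $I_s\le I_0$ thus holds at any
temperature for every bounded short-range coupling and every scatterer that are
symmetric about the $z$ axis.

{\bf Counting statistics.} Let $Q$ be the difference between measurements of
$J_z$ at times $\tau$ and $0$, for a single scatterer. We bound
$\chi(\lambda)=\langle e^{\lambda Q}\rangle$ for $\lambda>0$, which controls
upward fluctuations. The bound will hold for all $L$ and $\tau$. The rings act
as reservoirs for one round trip, so we define the long-time generating
function by
\begin{equation}
F(\lambda)=\limsup_{\tau=L\to\infty}\tau^{-1}\ln\chi(\lambda).
\end{equation}
It is now convenient to cut off the tunneling in energy instead of in space. We
couple the mode $c_{\xi\alpha\sigma}$ with amplitude
$t_{j\alpha}w(\xi/W)/\sqrt L$, where $w$ is smooth, $w(0)=1$, and $w$ vanishes
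outside $[-1,1]$. Centering the cutoff at $\xi=0$ rather than $k=0$ changes
$H_T$ by $O(\omega/\sqrt W)$ in norm, and makes $J_n+S_n$ exactly conserved.
The resulting bound will not depend on $W$. The uncoupled modes can be
truncated at an energy that is later sent to infinity, so only finite matrices
occur.

We first take $T>0$. The only partition function needed is
$Z(y)={\rm Tr}\,e^{-\beta K+2y{\bf e}\cdot{\bf J}}$, traced over the leads. It
is independent of ${\bf e}$, and
\begin{align}
\ln\frac{Z(y)}{Z(0)}&=N\sum_\xi
\ln\frac{\cosh\beta\xi+\cosh y}{\cosh\beta\xi+1}\nonumber\\
&=\frac{NLT}{2\pi}\,y^2+O(1).
\label{zy}
\end{align}
Here we used $\int du\,\sinh y/(\cosh u+\cosh y)=2y$, with the integral over
the real line. The error is bounded in $L$ because the summand decreases with
$|\xi|$. Let $U=e^{-i{\cal H}\tau}$ and $\lambda'=\lambda+\beta\omega$. The
density matrix of the scatterer is at most the identity, so
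\begin{align}
\chi(\lambda)&={\rm Tr}\,[U^\dagger e^{\lambda J_z}Ue^{-\lambda J_z}\rho(0)]
\nonumber\\
&\le\frac{\|e^{\lambda J_z/2}\,U\,e^{-\beta K/2}e^{-\lambda'J_z/2}\|_2^2}
{Z(\beta\omega/2)},
\label{hs}
\end{align}
where $\|X\|_q=[{\rm Tr}(X^\dagger X)^{q/2}]^{1/q}$.

The two conservation laws allow us to move part of the statistical weight
through $U$. For $0<p<1$ and real $\eta$, define
\begin{equation}
G=e^{-p\beta K/2}e^{\eta J_n/2},\quad
R=e^{\eta S_n/2}e^{p\beta K/2}e^{-p\beta{\cal H}/2}.
\end{equation}
The product $GR=e^{\eta(J_n+S_n)/2}e^{-p\beta{\cal H}/2}$ commutes with $U$, so
$U=G\,(RUR^{-1})\,G^{-1}$. By the Dyson series in imaginary time,
\begin{equation}
\ln\|R^{\pm1}\|\le\frac{|\eta|}2\|S_n\|
+\int_0^{\beta/2}du\,\|e^{uK}Ve^{-uK}\| .
\end{equation}
This is bounded independently of $L$ and $\tau$, because conjugation by
$e^{uK}$ multiplies each tunneling amplitude by at most $e^{uW}$. The operator
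in Eq.~(\ref{hs}) is $X_1(RUR^{-1})X_2$, with $X_1=e^{\lambda J_z/2}G$ and
$X_2=G^{-1}e^{-\beta K/2}e^{-\lambda'J_z/2}$. H\"older's inequality for
traces\cite{simon} bounds its 2-norm by
\begin{equation}
\|R\|\,\|R^{-1}\|\;\|X_1\|_{2/p}\,\|X_2\|_{2/(1-p)} .
\label{holder}
\end{equation}
The interactions now enter only through the bounded factors $\|R^{\pm1}\|$.

The remaining norms follow from the spin algebra. We have
$X_1X_1^\dagger=e^{-p\beta K}e^{\lambda J_z/2}e^{\eta J_n}e^{\lambda J_z/2}$.
The last three factors represent a positive element of $SL(2,\mathbf{C})$, so
their product is $e^{2r_1{\bf e}\cdot{\bf J}}$ for some ${\bf e}$ and
$r_1\ge0$. Taking the trace in the spin-1/2 representation gives
\begin{equation}
\cosh r_1=\cosh\frac\lambda2\cosh\frac\eta2
+\cos\vartheta\,\sinh\frac\lambda2\sinh\frac\eta2 .
\label{r1}
\end{equation}
Therefore $\|X_1\|_{2/p}^2=[{\cal D}Z(r_1/p)]^p$. In the same way,
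$\|X_2\|_{2/(1-p)}^2=[{\cal D}Z(r_2/(1-p))]^{1-p}$, where $r_2$ is given by
Eq.~(\ref{r1}) with $\lambda'$ in place of $\lambda$. Both $r_1$ and $r_2$ are
positive, since $\sin\vartheta\ne0$. Equations (\ref{zy}), (\ref{hs}) and
(\ref{holder}) now yield
\begin{equation}
\ln\chi\le\frac{NLT}{2\pi}\left[\frac{r_1^2}p+\frac{r_2^2}{1-p}
-\frac{\beta^2\omega^2}4\right]+O(1).
\end{equation}
The choice $p=r_1/(r_1+r_2)$ turns the first two terms into $(r_1+r_2)^2$.

To choose $\eta$, note that Eq.~(\ref{r1}) is the law of cosines in the
hyperbolic plane. Draw a geodesic through a point $O$. Place $P_1$ at distance
$\lambda/2$ from $O$, at angle $\vartheta$ to the geodesic, and $P_2$ at
distance $\lambda'/2$, at angle $-\vartheta$. Then $r_1$ and $r_2$ are the
distances from $P_1$ and $P_2$ to the point $P$ of the geodesic with coordinate
$-\eta/2$. As $P_1$ and $P_2$ lie on opposite sides of the geodesic, we can put
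$P$ on the segment that joins them. The sum $r_1+r_2$ is then the length $r$ of
that segment. The law of cosines with angle $2\vartheta$ gives
\begin{equation}
\cosh r=\cos^2\!\vartheta\,\cosh\frac{\beta\omega}2
+\sin^2\!\vartheta\,\cosh\Big(\lambda+\frac{\beta\omega}2\Big),
\end{equation}
and we arrive at
\begin{equation}
F(\lambda)\le F_*(\lambda)\equiv\frac{NT}{2\pi}
\left(r^2-\frac{\beta^2\omega^2}4\right),\qquad\lambda>0 .
\label{fcs}
\end{equation}

The right side is a familiar function. For free electrons with flip probability
${\cal T}(E)$ in each channel, the Levitov-Lesovik formula\cite{levitov} reads
\begin{align}
F=N\!\int\!\frac{dE}{2\pi}\ln\Big\{1+{\cal T}\big[&(e^\lambda-1)f_-(1-f_+)
\nonumber\\
+\,&(e^{-\lambda}-1)f_+(1-f_-)\big]\Big\},
\label{ll}
\end{align}
with $f_\pm=f(E\pm\omega/2)$. For ${\cal T}=\sin^2\vartheta$ the argument of
the logarithm is $(\cosh\beta E+\cosh r)/(\cosh\beta E+\cosh\frac12\beta\omega)$.
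The integral used in Eq.~(\ref{zy}) then gives exactly $F_*$. No interacting
device can exceed this free-electron generating function. By Markov's
inequality, the probability that $Q\ge I\tau$ is at most
$\exp\{-\tau[\lambda I-F_*(\lambda)]+O(1)\}$ for every $\lambda>0$. The slope
$F_*'(0)=I_0\sin^2\vartheta$ reproduces Eq.~(\ref{bound}).

The case $T=0$ follows by comparison. The projector on the Fermi sea is at most
$e^{\pi NLT/6+O(1)}$ times the thermal state at any $T>0$. Applying
Eq.~(\ref{fcs}) and letting $T\to0$ gives the binomial form
\begin{equation}
F(\lambda)\le I_0\ln\left(\cos^2\vartheta+e^\lambda\sin^2\vartheta\right).
\end{equation}
In particular, the probability of exceeding $N$ flips per cycle by any fixed
fraction decays faster than exponentially in $\tau$.

{\bf Multilevel SFET.} We now show that Eqs.~(\ref{bound}) and (\ref{fcs}) are
sharp at every $\omega$, $T$ and $\vartheta$. Give each channel its own set of
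$m$ noninteracting orbitals, with $m$ odd and $|j|\le(m-1)/2$. Let
$t_j=\sqrt\Gamma$, and take the single-particle Hamiltonian
\begin{equation}
{\cal E}_{jl}=\epsilon_j\delta_{jl}+\frac{i\Gamma}2\,{\rm sgn}(l-j),\qquad
\epsilon_j=\epsilon+2bj .
\end{equation}
The gate shifts $\epsilon$. Tridiagonalizing ${\cal E}$ from the vector $(t_j)$
turns this into a chain of $m$ dots with real hoppings, attached to the lead at
one end. Such chains are known to make good energy filters for
charge\cite{whitney,ehrlich}. Since each channel has its own chain, no charge
current flows in any lead.

The matrices ${\cal E}_{jl}\pm i\Gamma/2$ are triangular. The zero-field
reflection amplitude is the ratio of their characteristic polynomials,
\begin{equation}
s(E)=\prod_j\frac{E-\epsilon_j-i\Gamma/2}{E-\epsilon_j+i\Gamma/2}.
\end{equation}
In the rotating frame, a spin along $\pm{\bf n}$ is reflected with amplitude
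$s(E\mp b/2)$. The probability of a flip along $z$ is thus
\begin{align}
{\cal T}(E)&=\tfrac14\sin^2\!\vartheta\,\big|s(E+\tfrac b2)-s(E-\tfrac b2)\big|^2
\nonumber\\
&=\sin^2\!\vartheta\,\sin^2\!\Phi(E),\label{flip}\\
\Phi(E)&=\sum_j\int_{\epsilon_j-b/2}^{\epsilon_j+b/2}
\frac{(\Gamma/2)\,dy}{(E-y)^2+\Gamma^2/4},\nonumber
\end{align}
and $I_s=N\int(dE/2\pi)\,{\cal T}\,(f_--f_+)$. For $m=N=1$ this is the result
of Ref.~\onlinecite{wwg}. In that case
$\int{\cal T}dE/2\pi=2\Gamma\gamma^2/(\Gamma^2+b^2)\le\gamma/2$, so
$I_s\le(\gamma/2)\tanh(\omega/4T)$. A single level therefore falls far below
$I_0$ once $\omega$ or $T$ is large compared with $\gamma$.

For infinitely many levels, $\Phi/\pi$ is a square wave of period $2b$ smoothed
by a Lorentzian. The smoothing multiplies the $l$th harmonic by
$e^{-\pi l\Gamma/2b}$, and the Fourier series sums to
\begin{equation}
\Phi_\infty=\frac\pi2+\arctan
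\frac{\cos[\pi(E-\epsilon)/b]}{\sinh(\pi\Gamma/2b)} .
\end{equation}
For finite $m$, the integration intervals that are present lie inside the
window $|y-\epsilon|<mb$, and the missing ones lie outside it. Let $\Lambda$ be
the distance from $E$ to the nearer edge of the window. Bounding the Lorentzian
by $\Gamma/2(E-y)^2$ gives
\begin{align}
\sin^2\Phi&\ge1-\left[\frac\Gamma\Lambda+\frac1{\sinh(\pi\Gamma/2b)}\right]^2
&&\text{inside},\nonumber\\
\sin^2\Phi&\le(\Gamma/2\Lambda)^2&&\text{outside}.
\end{align}
For $b\ll\Gamma\ll mb$ and $\omega,T\ll mb$, the gate characteristic is
therefore a rectangle of width $2mb$ and height $I_0\sin^2\vartheta$, and the
precise value of $\Gamma$ does not matter. With $\Gamma=b\sqrt m$ and
$m\to\infty$, ${\cal T}(E)$ tends to $\sin^2\vartheta$ at every $E$. By
dominated convergence, $I_s$ and Eq.~(\ref{ll}) then tend to the right sides of
Eqs.~(\ref{bound}) and (\ref{fcs}).

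{\bf Kondo SFET.} The level spacing of the chain had to be matched to the
field. Some such matching is unavoidable without interactions. For a given
noninteracting device, let $t_W$ be the maximum of $\|ds/dE\|$, the longest
Wigner delay time. The first line of Eq.~(\ref{flip}), with $s$ now a matrix in
the channels, gives
\begin{equation}
I_s\le I_0\,(\gamma t_W)^2 .
\label{nogo}
\end{equation}
The spin pumped per cycle thus vanishes in a weak field. Interactions remove
this restriction.

Let the scatterer be a single spin 1/2, coupled to two independent channels.
We replace $H_d+H_T$ by
\begin{equation}
\pi\sum_{\alpha=1,2}\!:\!\psi_\alpha^\dagger(0)\big[g_zS_z\sigma_z
+g_\alpha(S_x\sigma_x+S_y\sigma_y)\big]\psi_\alpha(0)\!:\,.
\end{equation}
Each channel conserves its charge, so the current is a pure spin current. The
gate controls the asymmetry $g_1-g_2$, as in two-channel Kondo
devices\cite{oreg,potok}. We work on the Emery-Kivelson line\cite{ek}, $g_z=1$.
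Transport on this line has been solved for a voltage bias\cite{hershfield}, for
adiabatic pumping\cite{sela,silva}, and for a spin bias, where the asymmetry
was also found to switch off a spin current\cite{sharma}. In those works the
field is along $z$, so spin is only moved between channels. We show that the
model remains solvable in a rotating transverse field, which creates spin.

We use the following facts from Ref.~\onlinecite{zarand}. After bosonization
with cutoff $a$, the charge and flavor sectors decouple\cite{foot}. There
remain a spin boson $\varphi_s$ and a spin-flavor boson $\varphi_x$, with
numbers ${\cal N}_{s,x}$ and mutually anticommuting Klein factors $F_{s,x}$.
The unitary operator $e^{iS_z\varphi_s(0)}$ removes the term
$S_z\partial_x\varphi_s(0)$ and sends $S^+$ to $S^+e^{i\varphi_s(0)}$. It
leaves the zero-mode energy $(\pi/L)({\cal N}_s+S_z)^2$ in the spin sector, up
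to a constant, and turns the transverse exchange into
\begin{equation}
\frac1{2a}S^+F_s\left[g_1F_xe^{-i\varphi_x(0)}
+g_2F_x^\dagger e^{i\varphi_x(0)}\right]+{\rm h.c.}
\end{equation}
The driving term therefore becomes
$\gamma e^{-i\omega t}S^+e^{i\varphi_s(0)}+{\rm h.c.}$ This looks nonlinear,
but $e^{i\varphi_s}$ has the dimension of a fermion. Define
\begin{equation}
d^\dagger=S^+F_s,\quad
\psi_x=\frac{F_xe^{-i\varphi_x}}{\sqrt{2\pi a}},\quad
\psi_s=\frac{-2S_zF_se^{-i\varphi_s}}{\sqrt{2\pi a}} .
\end{equation}
The factor $-2S_z$ makes $\psi_s$ anticommute with $d$, so these are three
independent fermions. The number operator of $\psi_s$ is
${\cal N}_s+S_z=S_z^{\rm tot}$, which matches the zero-mode energy above. Since
$S^+(-2S_z)=S^+$, we have
$S^+e^{i\varphi_s(0)}=\sqrt{2\pi a}\,d^\dagger\psi_s^\dagger(0)$. Apart from
the free kinetic energies of $\psi_s$ and $\psi_x$, the Hamiltonian is then
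\begin{equation}
h\,d^\dagger d+\Big[d^\dagger\big(w_0\,\phi+w_1\psi_x+w_2\psi_x^\dagger\big)_{x=0}
+{\rm h.c.}\Big],
\label{quad}
\end{equation}
where $\phi=e^{-i\omega t}\psi_s^\dagger$, $h=2B_0\cos\theta$,
$w_0=\gamma\sqrt{2\pi a}$ and $w_{1,2}=g_{1,2}\sqrt{\pi/2a}$. This is
quadratic. The incoming field $\phi$ has distribution $f(E-\omega)$, the
incoming $\psi_x$ has $f(E)$, and each $\phi$ particle absorbed adds one unit
to $S_z^{\rm tot}$. The widths
\begin{equation}
\Gamma_0=\pi a\gamma^2,\quad
\Gamma_\pm=\frac{\pi(g_1\pm g_2)^2}{4a},\quad
\kappa_\pm=\Gamma_0+\Gamma_\pm
\end{equation}
are held fixed as $a\to0$. In this limit $\vartheta\to\pi/2$, and the limit on
the current is $I_0=\omega/\pi$.

Integrating the field equations across $x=0$ gives
$\phi^{\rm out}=\phi^{\rm in}-iw_0d$ and
$\psi_x^{\rm out}=\psi_x^{\rm in}-i(w_1d-w_2d^\dagger)$. Each field at $x=0$ is
the mean of its incoming and outgoing values, so
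\begin{equation}
\dot d=-(\kappa+ih)d+\zeta d^\dagger
-i\big(w_0\phi^{\rm in}+w_1\psi_x^{\rm in}+w_2\psi_x^{{\rm in}\dagger}\big),
\end{equation}
where $\kappa=(\kappa_++\kappa_-)/2$ and $\zeta=(\kappa_+-\kappa_-)/2$.
Transients decay because $\kappa_\pm>0$. Set $z=\kappa-iE$ and
\begin{equation}
\Delta=z^2+h^2-\zeta^2=(\kappa_+-iE)(\kappa_--iE)+h^2 .
\end{equation}
Solving for $d$ and $d^\dagger$ at energy $E$, we find the normal and Andreev
reflection amplitudes of $\phi$,
\begin{equation}
s_e=1-2\Gamma_0(z-ih)/\Delta,\qquad |s_h|=2\Gamma_0|\zeta/\Delta| .
\end{equation}
By unitarity, the outgoing distribution of $\phi$ is
$|s_e|^2f(E-\omega)+|s_h|^2f(E+\omega)+(1-|s_e|^2-|s_h|^2)f(E)$. We subtract it
from the incoming one, integrate, and use that $|s_h|$ is even in $E$. This
gives
\begin{equation}
I_s=\int\frac{dE}{2\pi}\,{\cal T}_K(E)\,[f(E-\omega)-f(E)],
\label{ik}
\end{equation}
with ${\cal T}_K=1-|s_e|^2+|s_h|^2$. The identity
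${\rm Re}[(z-ih)\Delta^*]=\kappa(|z-ih|^2-\zeta^2)$ reduces this to
\begin{equation}
{\cal T}_K=\frac{2\Gamma_0(\Gamma_++\Gamma_-)\,[\kappa_+\kappa_-+(E+h)^2]}
{(\kappa_+\kappa_-+h^2-E^2)^2+(\kappa_++\kappa_-)^2E^2}.
\label{tk}
\end{equation}
Equations (\ref{ik}) and (\ref{tk}) are exact for all values of $\omega$, $T$,
$h$ and the widths. For a field in the plane, $h=0$, ${\cal T}_K$ is a sum of
two Lorentzians, and
\begin{equation}
I_s=\frac{\Gamma_0(\Gamma_++\Gamma_-)}{\pi(\kappa_++\kappa_-)}
\sum_\pm{\rm Im}\,\Psi\!\left(\frac12+\frac{\kappa_\pm+i\omega}{2\pi T}\right),
\label{digamma}
\end{equation}
where $\Psi$ is the digamma function. At $T=0$ each term of the sum is
$\arctan(\omega/\kappa_\pm)$.

In the adiabatic limit at $T=0$, the number of flips per cycle is
\begin{equation}
\frac{2\pi I_s}\omega=\frac{2\Gamma_0(\Gamma_++\Gamma_-)}
{(\Gamma_0+\Gamma_+)(\Gamma_0+\Gamma_-)+h^2}.
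\end{equation}
With one channel disconnected from the spin flips ($g_2=0$), this is at most 1,
and reaching 1 requires the matching $\Gamma_0=\Gamma_+$ of
Ref.~\onlinecite{wwg}. With two nearly equal channels no matching is needed.
For $h=0$ and $\Gamma_0,\Gamma_-\ll\Gamma_+$,
\begin{equation}
I_s=\frac\omega\pi\,\frac1{1+[(g_1-g_2)/2a\gamma]^2}.
\label{switch}
\end{equation}
At $g_1=g_2$ the device reaches the limit $I_0$ however weak the field is, in
contrast to Eq.~(\ref{nogo}). Each lead receives one quantum per cycle. A gate
shift of order $a\gamma$ in $g_1-g_2$ switches the current off, so a weaker
field makes the transistor more sensitive without lowering its on-current. The
reason is that, at the symmetric point, one Majorana component of $d$ is
coupled to the leads only through the field. Its resonance then gives perfect
Andreev reflection of $\phi$, whatever its width.

The price is speed. The on-state requires $\omega,T\ll\Gamma_0$, where
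$\Gamma_0\propto\gamma^2$ is the known crossover scale of the two-channel model
in a field\cite{affleck}. At higher frequency Eq.~(\ref{digamma}) saturates
near $\Gamma_0/2$ as long as $T\ll\omega\ll\Gamma_+$. Exchange anisotropy is
irrelevant at the two-channel fixed point\cite{affleck}, so we expect the
quantized on-state to survive for isotropic exchange. We have derived it only
on the Emery-Kivelson line.

In summary, the spin current that a rotating field pumps from a non-magnetic
scatterer is at most $(N\omega/2\pi)\sin^2\vartheta$, and its upward
fluctuations are limited by the Levitov-Lesovik function with flip probability
$\sin^2\vartheta$. Both statements hold for arbitrary interactions, frequency
and temperature, and a gated chain of dots shows that both are sharp. A
two-channel Kondo SFET, solved here at all frequencies, reaches the limit with
a single spin in an arbitrarily weak field.

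\end{document}
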